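\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf 1}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\T}{\mathrm T}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\law}{Law}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\supp}{supp}

\title{On the Direction of Approximation in Conditioning\\ Brownian Particles to Coalesce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
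\maketitle

\begin{abstract}
Konarovskyi and Marx proved that a cylindrical Wiener process, conditioned to coalesce along a sequence of Ornstein--Uhlenbeck processes, has the law of a modified massive Arratia flow. They left open whether every direction of approximation gives this law. We settle the question. For processes viewed as Brownian sheets, the answer is yes in the H\"older topology of any positive order and no in the uniform topology. In the original product topology, the answer is yes exactly when the initial profile is a pure jump function and the basis spans the associated step functions. We also show that, for a generic initial profile, the flow is unique in law and is a function of the Wiener process.
\end{abstract}

\section{Introduction}

In the \emph{Arratia flow}~\cite{Arratia}, Brownian particles start from all points of the line and stick together when they collide. The \emph{modified massive Arratia flow} (MMAF) of Konarovskyi~\cite{K17a,K17b} is the variant in which masses add up at collisions and a particle of mass $m$ has diffusion rate $1/m$. It is a natural diffusion on the Wasserstein space over the line~\cite{KvR}.

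Konarovskyi and Marx~\cite{KM} obtained the MMAF by conditioning independent Brownian particles to coalesce. This event has probability zero, so they approach it along a chosen direction. Their main theorem treats a sequence of Ornstein--Uhlenbeck processes. They leave arbitrary directions open and suspect that the statement may fail for them. An earlier version of their paper (October 2020) shows that the direction is irrelevant for finitely many particles. Our goal is to decide when it matters for infinitely many.

We start from their definition. Let $X$ be a random element of a Polish space $\bE$, let $\T$ be a measurable map from $\bE$ to a separable Fr\'echet space $\bF$, and let $p$ be a regular conditional probability of $X$ given $\T(X)$.

\begin{definition}
A \emph{direction} is a sequence $\{\xi^n\}$ of random elements of $\bF$ such that
\begin{itemize}
\item[(B1)] $\law(\xi^n)\ll\law(\T(X))$ for all $n$;
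\item[(B2)] $\xi^n\to0$ in distribution.
\end{itemize}
The weak limit of the measures $\EE\,p(\cdot,\xi^n)$, if it exists, is the \emph{value along $\{\xi^n\}$} of the conditional distribution of $X$ given $\{\T(X)=0\}$.
\end{definition}

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L_2=L_2[0,1]$. Let $L_q^\uparrow$ be the set of non-decreasing elements of $L_q[0,1]$, taken c\`adl\`ag on $(0,1)$, and put $L_{2+}^\uparrow=\bigcup_{q>2}L_q^\uparrow$. For $f\in L_2^\uparrow$, let $\pr_f$ be the orthogonal projection onto the space $L_2(f)$ of $\sigma(f)$-measurable functions. We use the following form of the definition of the flow, which is equivalent to the particle description~\cite[Section 3.1]{KM}.

\begin{definition}
A \emph{MMAF starting at $g\in L_{2+}^\uparrow$} is a continuous $L_2^\uparrow$-valued process $Y$ such that
\begin{itemize}
\item[(M1)] $Y_0=g$ and $\EE\|Y_t\|^2<\infty$ for all $t$;
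\item[(M2)] for every $h\in L_2$, $(Y_t,h)$ is a martingale in the filtration of $Y$, with quadratic variation $\int_0^t\|\pr_{Y_s}h\|^2\,ds$.
\end{itemize}
\end{definition}

Such a process exists~\cite{K17b}, and there is a cylindrical Wiener process $W$ in $L_2(g)$, starting at $g$, with
\begin{equation}\label{sde}
Y_t=g+\int_0^t\pr_{Y_s}\,dW_s .
\end{equation}
Put $X=(Y,W)$. The noise that $Y$ does not use forms another cylindrical Wiener process $\xi=\T(X)$, and $\{\T(X)=0\}$ is the event that $W$ equals its coalescing part $Y$. To give (B2) a meaning, cylindrical processes must be placed in a function space. There are two natural ways to do so.
\begin{itemize}
\item[(S1)] \emph{Sheets.} Evaluate them on the indicators $\I_{[0,u)}$. This gives Brownian sheets, that is, paths in $C[0,1]$, and involves no choice of basis.
\item[(S2)] \emph{Coordinates.} Evaluate them on a fixed orthonormal basis $\{h_j\}$ and use the product topology. This is the setting of~\cite{KM}.
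\end{itemize}

Our main result removes the direction altogether in the first setting.

\begin{theorem}\label{main}
Let $Y$ be any MMAF starting at any $g\in L_{2+}^\uparrow$. For sheets with a H\"older topology in time of any positive order, the conditional distribution of $X$ given $\T(X)$ has an everywhere continuous version. Its value along every direction is the law of $(Y,Y)$. For strictly increasing $g$, this is false in the uniform topology.
\end{theorem}

The second theorem answers the question exactly as it stands in~\cite{KM}.

\begin{theorem}\label{coord}
In coordinates, the value is the law of $(Y,Y)$ along every direction if and only if $g$ is a pure jump function and $\spann\{h_j\}$ is the space of step functions that jump only where $g$ does. If $g$ is continuous and non-constant, then for every basis there are uncountably many mutually singular values. For all $g$ and all bases, the value is the law of $(Y,Y)$ along every direction whose linear moments are dominated by those of $\xi$.
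\end{theorem}

The last assertion contains the main theorem of~\cite{KM}. It also covers ordinary conditioning on shrinking symmetric convex neighbourhoods of zero. The full statements are Theorems~\ref{thm:sheet} and~\ref{thm:coord}.

These results concern the pair $(Y,W)$, because $Y$ is not known to be a function of $W$. Even uniqueness in law of the MMAF is listed as open in~\cite{KM,Marx}. Our third result gives both properties for generic profiles.

\begin{theorem}\label{generic}
Let $q>2$. There is a dense $G_\delta$ subset of $L_q^\uparrow$, consisting of continuous strictly increasing functions, such that the following holds for each of its elements $g$. There is a measurable map $\Gamma_g$ such that $Y=\Gamma_g(W)$ almost surely for every MMAF $Y$ and cylindrical Wiener process $W$ that start at $g$ and satisfy~\eqref{sde}. In particular, the MMAF starting at $g$ is unique in law.
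\end{theorem}

For these $g$, the conditioning in Theorems~\ref{main} and~\ref{coord} is a conditioning of the Wiener process alone. We do not prove uniqueness for every $g$, and the case $g(u)=u$ remains open. Theorems~\ref{main} and~\ref{coord} do not need it.

The decomposition of $W$ and the basis adapted to the flow are taken from~\cite{KM}. Continuous conditional distributions go back to Tjur~\cite{Tjur}, and LaGatta~\cite{LaGatta} related them, for Gaussian measures, to the boundedness of a linear operator. We use tent-function expansions in the spirit of Ciesielski~\cite{Ciesielski}, over the random partitions generated by the flow. The new estimate that makes this possible is Lemma~\ref{depth}: at small times $s$, no cluster is formed from more than $O(\log(1/s))$ clusters during $[s,2s]$. The category argument for Theorem~\ref{generic} follows an idea of Orlicz, used for stochastic equations by Heunis~\cite{Heunis}.

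\medskip\noindent\textbf{Content of the paper.}
Section~\ref{sec:cond} collects general facts on directions. Section~\ref{sec:statement} introduces the spaces and gives the precise statements. Theorems~\ref{main}, \ref{coord} and~\ref{generic} are proved in Sections~\ref{sec:main}, \ref{sec:coord} and~\ref{sec:generic}.

\section{On conditional distributions}\label{sec:cond}

Suppose that $X=\Psi(Y,\xi)$, where $\Psi$ is measurable, $Y$ and $\xi$ are independent, $\T(X)=\xi$ almost surely, and $\xi$ has a centred Gaussian law $\gamma$ on $\bF$. We always take $\xi^n$ independent of $Y$. By Fubini's theorem (see~\cite[Section 2]{KM}), $p(\cdot,z)=\law\Psi(Y,z)$ is a regular conditional probability, and under (B1)
\begin{equation}\label{mix}
\EE\,p(\cdot,\xi^n)=\law\Psi(Y,\xi^n).
\end{equation}
Under (B1), every almost sure statement about $(Y,\xi)$ also holds for $(Y,\xi^n)$.

\begin{remark}\label{rem:dir}
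We will produce directions in two ways.

(i) Let $U_n$ be Borel sets with $\gamma(U_n)>0$ that \emph{shrink to $0$}, meaning that each neighbourhood of $0$ contains all but finitely many of them. Then the laws $\gamma(\cdot\mid U_n)$ define a direction, and~\eqref{mix} equals $\PP[X\in\cdot\mid\T(X)\in U_n]$. Such sets exist, since $\gamma$ charges every neighbourhood of $0$.

(ii) Let $\{\zeta^n\}$ be a direction. Let $z^n$ be random elements of the Cameron--Martin space of $\gamma$, independent of $(Y,\zeta^n)$, that tend to $0$ in probability in $\bF$. Then $\{\zeta^n+z^n\}$ is a direction, by the Cameron--Martin theorem.
\end{remark}

The moment condition in Theorem~\ref{coord} is the following.
\begin{itemize}
\item[(B3)] There are $q>2$ and $C<\infty$ such that $\EE|\ell(\xi^n)|^q\le C\,(\EE\,\ell(\xi)^2)^{q/2}$ for all $n$ and all continuous linear functionals $\ell$ on $\bF$.
\end{itemize}

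\begin{lemma}\label{unimodal}
Condition (B3) holds if the law of each $\xi^n$ is of one of the following types:
\begin{itemize}
\item[(a)] $\gamma(\cdot\mid K)$, where $K$ is symmetric, convex, and closed or open;
\item[(b)] a measure with an even continuous log-concave density with respect to $\gamma$;
\item[(c)] a limit of such measures in total variation.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to show that each such law $\lambda$ satisfies $\lambda(|\ell|>r)\le\gamma(|\ell|>r)$ for all $\ell$ and $r$. The Khatri--\v Sid\'ak inequality~\cite{Khatri,Sidak} states that, for a centred Gaussian vector $(G_0,\dots,G_m)$, the events $\{|G_0|\le r\}$ and $\{\max_{i\ge1}|G_i|\le1\}$ are non-negatively correlated. A closed symmetric convex set is a countable intersection of slabs $\{|\ell_i|\le1\}$, so the claim holds for closed $K$.

The claim is preserved by mixtures and by limits in total variation. An open $K$ is the increasing union of the sets $\theta\overline K$, $\theta<1$. A measure of type (b) is a mixture of the conditional measures on the superlevel sets of its density, which are closed, symmetric and convex.
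\end{proof}

\section{Precise statement of the main results}\label{sec:statement}

\subsection{MMAF and its coalescences}

Fix $g\in L_{2+}^\uparrow$ and a MMAF $Y$ starting at $g$. Put $H=L_2(g)$, $H^0=\{h\in H:(h,1)=0\}$ and $P_t=\pr_{Y_t}$. Our notation is written for $g$ that is not a step function. For a step function, all series below are finite sums. The following properties hold almost surely~\cite[Sections 3.1, 3.3 and 3.4]{KM}.
\begin{itemize}
\item[(G1)] $Y$ has a version that is a c\`adl\`ag function of $u\in(0,1)$ with values in $C[0,\infty)$.
\item[(G2)] For $t>0$, $Y_t$ is a step function. Its set of jump points is $S_t=\{b_k:\tau_k>t\}$, where $\infty>\tau_1>\tau_2>\cdots$ and $\tau_k\to0$. At time $\tau_k$, two steps $[a_k,b_k)$ and $[b_k,c_k)$ merge.
\item[(G3)] The functions $e_0=1$ and
\[
e_k=\sqrt{\frac{(b_k-a_k)(c_k-b_k)}{c_k-a_k}}\left(\frac{\I_{[a_k,b_k)}}{b_k-a_k}-\frac{\I_{[b_k,c_k)}}{c_k-b_k}\right),\quad k\ge1,
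\]
form an orthonormal basis of $H$. The range of $P_t$ is spanned by $e_0$ and the $e_k$ with $\tau_k>t$.
\end{itemize}

Let $\mu=dg$ and $\mu_t=dY_t$ be the Stieltjes measures on $(0,1)$. For Lipschitz $\phi$ with compact support in $(0,1)$, condition (M2) shows that
\begin{equation}\label{mu}
\mu_t(\phi)=-(Y_t,\phi')\ \text{ is a continuous martingale with quadratic variation }\int_0^t\|P_s\phi'\|^2ds.
\end{equation}
In particular, $\EE\mu_t=\mu$. We call $g$ a \emph{pure jump function} if $\mu$ is purely atomic.

\subsection{The non-coalescing remainder}

We use the following result from~\cite[Theorem 1.4 and Sections 3.2--4.1]{KM}.

\begin{proposition}\label{KMprop}
Let $\xi$ be a cylindrical Wiener process in $H^0$ that starts at $0$ and is independent of $Y$. For $h\in H$ put
\begin{equation}\label{R}
R(Y,\xi)_t(h)=\sum_{k\ge1}(e_k,h)\,\xi_{(t-\tau_k)^+}(e_k),\qquad W_t(h)=(Y_t,h)+R(Y,\xi)_t(h).
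\end{equation}
The series converges almost surely in $C[0,\infty)$, and $W$ is a cylindrical Wiener process in $H$ starting at $g$. Every pair satisfying~\eqref{sde} whose first component is distributed as $Y$ has the law of $(Y,W)$. The remainder $\T(Y,W)_t=\sum_{k\ge1}e_kW_{t+\tau_k}(e_k)$ equals $\xi$ almost surely.
\end{proposition}

We are therefore in the situation of Section~\ref{sec:cond}. The Cameron--Martin space of $\xi$ is
\[
\mathcal H=\Big\{z:[0,\infty)\to H^0\ :\ z_t=\int_0^t\dot z_s\,ds,\ \int_0^\infty\|\dot z_s\|^2ds<\infty\Big\}.
\]
For $z\in\mathcal H$, the series $R(Y,z)_t=\sum_{k\ge1}(z_{(t-\tau_k)^+},e_k)e_k$ converges in $H$, locally uniformly in $t$. The map $R(Y,\cdot)$ is linear.

\subsection{Sheets and coordinates}

\emph{Sheets.} For $h\in L_2$ write $\bar h(u)=\int_0^uh$. Let $\mathcal C_g$ be the closure of $\{\bar h:h\in H\}$ in $(C[0,1],|\cdot|_\infty)$. If $g$ is strictly increasing, it consists of all continuous functions vanishing at $0$. For a path $w:[0,\infty)\to\mathcal C_g$ and $\beta>0$, set
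\[
\|w\|_{0,T}=\sup_{t\le T}|w_t|_\infty,\qquad \|w\|_{\beta,T}=|w_0|_\infty+\sup_{s<t\le T}\frac{|w_t-w_s|_\infty}{(t-s)^\beta}.
\]
Let $\bH_0=C([0,\infty),\mathcal C_g)$, with the seminorms $\|\cdot\|_{0,T}$. For $\alpha\in(0,\frac12]$, let $\bH_\alpha$ be the space of paths for which all the seminorms $\|\cdot\|_{\beta,T}$ with $0<\beta<\alpha$ and $T>0$ are finite. These are Fr\'echet spaces. They are separable, because piecewise linear interpolations in time converge in each seminorm. Put
\[
\bE_\alpha=\bH_\alpha\times\bH_\alpha,\qquad \bF_\alpha=\{z\in\bH_\alpha:\ z_0=0,\ z_t(1)=0\text{ for all }t\}.
\]

The sheets of our processes are $\bar Y_t$, $\bar W_t(u)=W_t(\pr_g\I_{[0,u)})$ and $\bar\xi_t(u)=\xi_t(\pr_g\I_{[0,u)}-u)$. By (M2) and the Burkholder inequality, each of the fields $x=\bar Y-\bar g$, $\bar W-\bar g$, $\bar\xi$ satisfies
\begin{equation}\label{kolm}
\EE|x_t(u)-x_s(v)|^q\le C_{q,T}\,(|t-s|+|u-v|)^{q/2},\qquad s,t\le T,\ q\ge2,
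\end{equation}
with a constant independent of $g$. The Gaussian sheets take values in $\mathcal C_g$, by the It\^o--Nisio theorem applied to their expansions in a fixed basis of $H$. Kolmogorov's criterion then gives $(\bar Y,\bar W)\in\bE_{1/2}$ and $\bar\xi\in\bF_{1/2}$ almost surely.

\medskip
\emph{Coordinates.} Fix an orthonormal basis $\{h_j\}_{j\ge0}$ of $H$ with $h_0=1$. As in~\cite{KM}, put $\widehat W=(W(h_j))_{j\ge0}$, $\widehat Y=((Y,h_j))_{j\ge0}$ and $\widehat\xi=(\xi(h_j))_{j\ge1}$. Then $(Y,\widehat W)$ and $\widehat\xi$ take values in
\[
\bE=C([0,\infty),L_2^\uparrow)\times C[0,\infty)^{\mathbb N_0}\quad\text{and}\quad \bF=C_0[0,\infty)^{\mathbb N},
\]
where $C_0$ denotes the continuous functions vanishing at time $0$, and both spaces carry the product topology.

\medskip
In either setting write $R^n=R(Y,\xi^n)$, realised as a sheet or in coordinates. By~\eqref{mix} and continuity of addition and subtraction, the following holds for any sequence satisfying (B1):
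\begin{itemize}
\item[(V)] $\EE\,p(\cdot,\xi^n)$ converges to the law of $(Y,Y)$ if and only if $R^n\to0$ in probability. It does not converge at all if $\{R^n\}$ is not tight.
\end{itemize}

\subsection{Statements}

\begin{theorem}\label{thm:sheet}
Consider the conditional distribution of $(\bar Y,\bar W)\in\bE_\alpha$ given $\bar\xi\in\bF_\alpha$.
\begin{itemize}
\item[(i)] Let $\alpha\in(0,\frac12]$. It has a version $p$ that is weakly continuous on $\bF_\alpha$, with $p(\cdot,0)=\law(\bar Y,\bar Y)$. For a sequence satisfying (B1),
\[
\EE\,p(\cdot,\xi^n)\to\law(\bar Y,\bar Y)\quad\Longleftrightarrow\quad \xi^n\to0\ \text{in distribution in }\bF_\alpha .
\]
In particular, $\PP[(\bar Y,\bar W)\in\cdot\mid\bar\xi\in U_n]\to\law(\bar Y,\bar Y)$ for all sets $U_n$ of positive probability that shrink to $0$.
\item[(ii)] Let $\alpha=0$ and let $g$ be strictly increasing. Then there is a direction along which no value exists.
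\end{itemize}
\end{theorem}

Let $\mathcal S_g$ be the space of step functions with finitely many jumps, all at atoms of $\mu$. Linear spans below are not closed.

\begin{theorem}\label{thm:coord}
Consider the conditional distribution of $(Y,\widehat W)\in\bE$ given $\widehat\xi\in\bF$.
\begin{itemize}
\item[(i)] Along every direction satisfying (B3), the value is $\law(Y,\widehat Y)$.
\item[(ii)] If $g$ is a pure jump function and $\spann\{h_j:j\ge0\}=\mathcal S_g$, then the value is $\law(Y,\widehat Y)$ along every direction. In all other cases there is a centred Gaussian direction along which no value exists.
\item[(iii)] Let $g$ be continuous and $v\in H^0$. Then there is a direction along which the value is $\law(Y,\widehat{Y^v})$, where $Y^v_t=Y_t+\int_0^tP_sv\,ds$. For different $v$ these laws are mutually singular.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:OU}
The direction in~\cite{KM} consists of independent solutions of
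\[
d\xi^n_j=-\kappa^n_j\I_{\{t\le n\}}\xi^n_j\,dt+d\widehat\xi_j,\qquad \xi^n_j(0)=0,
\]
where $\kappa_j^n\ge0$, $\sum_j(\kappa^n_j)^2<\infty$ and $\kappa^n_j\to\infty$ as $n\to\infty$. Conditions (B1) and (B2) are checked there. By Girsanov's theorem, the first $J$ coordinates have the density
\[
\prod_{j\le J}\exp\Big(\tfrac12\kappa^n_j\big(n-z_j(n)^2\big)-\tfrac12(\kappa^n_j)^2\int_0^nz_j(t)^2dt\Big)
\]
with respect to Wiener measure. It is even, continuous and log-concave. As $J\to\infty$, these densities converge in $L_1(\gamma)$ to that of $\xi^n$, by martingale convergence. Lemma~\ref{unimodal} gives (B3), so Theorem~\ref{thm:coord}(i) contains the main theorem of~\cite{KM}. By Lemma~\ref{unimodal}(a), it also applies to conditioning on shrinking balls of any invariant metric on $\bF$ whose balls are convex.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Number of coalescences within one cluster}

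For $s>0$, let $D(s)$ be the largest number of points of $S_s$ that lie in the interior of a single step of $Y_{2s}$.

\begin{lemma}\label{depth}
There is $C<\infty$ such that $\PP[D(s)\ge50\log(1/s)]\le Cs$ for all $s\in(0,\frac12]$.
\end{lemma}

\begin{proof}
Put $r=s/2$ and $N_t=|S_t|+1=\operatorname{tr}P_t$. Summing (M2) over a basis gives $\int_0^1\EE N_t\,dt=\EE\|Y_1-g\|^2<\infty$. Since $N$ is non-increasing, $\EE N_r\le C/r$. Hence
\begin{equation}\label{Nr}
\PP[N_r>r^{-2}]\le Cr.
\end{equation}

Condition on the flow up to time $r$, and fix $I=[a,c)$ with $a<c$ in $S_r\cup\{0,1\}$. Let $\sigma$ be the first time after $r$ at which $a$ or $c$ is no longer in $S_t\cup\{0,1\}$. Let $\Pi$ be the orthogonal projection onto the mean-zero functions supported in $I$, and set
\[
Q_t=\|\Pi Y_t\|^2,\qquad n_t=|S_t\cap(a,c)|.
\]
For $r\le t<\sigma$, the interval $I$ is a union of steps of $Y_t$. Thus $\Pi$ commutes with $P_t$ and $\operatorname{tr}(\Pi P_t)=n_t$. After time $r$ the flow is finite-dimensional, and It\^o's formula gives, up to time $\sigma$,
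\[
dQ_t=dM_t+n_t\,dt,\qquad d\langle M\rangle_t=4Q_t\,dt,
\]
where $M$ is a continuous local martingale.

The function $\lambda(t)=\frac1{2(3s-t)}$ solves $\lambda'=2\lambda^2$. Therefore
\[
Z_t=\exp\Big(-\lambda(t)Q_t+\int_r^t\lambda(v)n_v\,dv\Big)
\]
satisfies $dZ=-\lambda Z\,dM$ on $[r,\sigma\wedge2s]$. Stopped at $\sigma\wedge 2s$, it is a non-negative supermartingale with $Z_r\le1$.

Suppose that $I$ is a step of $Y_{2s}$ and $n_s\ge d$. Then $\sigma\ge2s$, $Q_{2s}=0$, and $n_v\ge d$ on $[r,s]$. So
\[
Z_{2s}\ge\exp\Big(d\int_{s/2}^s\lambda(v)\,dv\Big)=(5/4)^{d/2}.
\]
This event therefore has conditional probability at most $(4/5)^{d/2}$. Every step of $Y_{2s}$ is one of the at most $(N_r+1)^2$ intervals $I$. Together with~\eqref{Nr}, this gives
\[
\PP[D(s)\ge d]\le Cr+(r^{-2}+1)^2(4/5)^{d/2}.
\]
Take $d=50\log(1/s)$ and note that $25\log(5/4)>5$.
\end{proof}

Let $\Lambda_k$ be the tent function with support $[a_k,c_k]$ and peak $\Lambda_k(b_k)=1$.

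\begin{lemma}\label{tents}
Almost surely, $A_\theta:=\sup_u\sum_{k\ge1}\Lambda_k(u)\tau_k^\theta<\infty$ for every $\theta>0$.
\end{lemma}

\begin{proof}
Suppose that $\tau_k\in(s,2s]$ and $\Lambda_k(u)>0$. Then $b_k\in S_s$, and $b_k$ is interior to the step of $Y_{2s}$ that contains $u$. For fixed $u$ there are at most $D(s)$ such $k$. Hence
\[
A_\theta\le\sum_{k:\,\tau_k>1}\tau_k^\theta+\sum_{m\ge1}2^{-(m-1)\theta}D(2^{-m}).
\]
The first sum has finitely many terms. By Lemma~\ref{depth} and the Borel--Cantelli lemma, $D(2^{-m})=O(m)$ almost surely.
\end{proof}

\subsection{Continuity of the conditional distribution}

For $f\in C[0,1]$ put
\[
\delta_kf=f(b_k)-\frac{c_k-b_k}{c_k-a_k}f(a_k)-\frac{b_k-a_k}{c_k-a_k}f(c_k).
\]
Then $|\delta_kf|\le2|f|_\infty$ and $\delta_k\Lambda_l=\I_{\{k=l\}}$. A direct computation from (G3) gives $(h,e_k)\,\bar e_k=(\delta_k\bar h)\,\Lambda_k$ for $h\in L_2$. The same computation gives $\xi_t(e_k)\,\bar e_k=(\delta_k\bar\xi_t)\,\Lambda_k$ almost surely.

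If $f(0)=f(1)=0$, then $I_Kf=\sum_{k\le K}(\delta_kf)\Lambda_k$ is the linear interpolation of $f$ at the points $0,1,b_1,\dots,b_K$. So $I_K$ is a contraction. By (G3), $I_K\bar h\to\bar h$ uniformly for $h\in H^0$. By density, $I_Kf\to f$ for all $f\in\mathcal C_g$ with $f(1)=0$, uniformly over compact sets of such $f$.

For $w\in\bH_\alpha$ with $w_t(1)=0$ for all $t$, define
\[
(R^\pm w)_t=\sum_{k\ge1}\big(\delta_kw_{(t\pm\tau_k)^+}\big)\Lambda_k .
\]

\begin{proposition}\label{shift}
Let $\alpha\in(0,\frac12]$. On the event of Lemma~\ref{tents}, both series converge in $\bH_\alpha$. For $0<\beta'<\beta<\alpha$ and $T>0$,
\begin{equation}\label{bound}
\|R^\pm w\|_{\beta',T}\le\|w\|_{\beta',T}+\big(2A_\beta+4A_{\beta-\beta'}\big)\|w\|_{\beta,T+\tau_1}.
\end{equation}
Moreover, $R^+R^-z=z$ for all $z\in\bF_\alpha$.
\end{proposition}

\begin{proof}
The $K$-th partial sum equals $I_Kw+\sum_{k\le K}d_k\Lambda_k$, where $d_k(t)=\delta_k(w_{(t\pm\tau_k)^+}-w_t)$. We have $\|I_Kw-w\|_{0,T}\to0$ and $\|I_Kw\|_{\beta,T}\le\|w\|_{\beta,T}$. By interpolation, $\|I_Kw-w\|_{\beta',T}\to0$.

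Put $c=\|w\|_{\beta,T+\tau_1}$. For $s,t\le T$ we have $|d_k(t)|\le2c\tau_k^\beta$ and
\[
|d_k(t)-d_k(s)|\le4c\min(\tau_k,|t-s|)^\beta\le4c\,\tau_k^{\beta-\beta'}|t-s|^{\beta'}.
\]
Multiplying by $\Lambda_k(u)$ and summing over $k$ gives~\eqref{bound}. The tails tend to zero in $\|\cdot\|_{\beta',T}$, because
\[
\sup_u\sum_{k>K}\Lambda_k(u)\tau_k^\theta\le\tau_K^{\theta/2}A_{\theta/2}\to0 .
\]
Finally, $\delta_k(R^-z)_{t+\tau_k}=\delta_kz_t$, so $R^+R^-z=\lim_KI_Kz=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sheet}(i)]
Take $h=\pr_g\I_{[0,u)}$ in~\eqref{R}. By continuity in $u$, almost surely
\begin{equation}\label{Wsheet}
\bar W=\bar Y+R^-\bar\xi .
\end{equation}
Hence $p(\cdot,z)=\law(\bar Y,\bar Y+R^-z)$ is a regular conditional probability. By Proposition~\ref{shift}, $R^-$ is almost surely continuous on $\bF_\alpha$. Dominated convergence shows that $p$ is weakly continuous, and $p(\cdot,0)=\law(\bar Y,\bar Y)$.

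Under (B1) we have $R^n=R^-\xi^n$ and $\xi^n=R^+R^n$. The quantities $A_\theta$ and $\tau_1$ in~\eqref{bound} are finite random variables that do not depend on $n$. So $R^n\to0$ in probability in $\bH_\alpha$ if and only if $\xi^n\to0$ in probability in $\bF_\alpha$. Now apply (V) and Remark~\ref{rem:dir}(i).
\end{proof}

\subsection{Failure in the uniform topology}

\begin{proof}[Proof of Theorem~\ref{thm:sheet}(ii)]
Let $f_1,f_2,\dots$ be i.i.d.\ symmetric random elements of $H^0$, independent of $Y$. We choose them to take countably many values, each with positive probability, whose primitives form a dense subset of the unit ball of $\{f\in C[0,1]:f(0)=f(1)=0\}$. Define $x^L\in\mathcal H$ by $x^L_0=0$ and $x^L_{l/L}=f_l$ for $1\le l\le L$, affine between these times and constant after time $1$. Then $|\bar x^L_t|_\infty\le1$ for all $t$. We claim that for every $M\in\mathbb N$ and almost every $Y$,
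\begin{equation}\label{big}
\liminf_{L\to\infty}\PP\big[\|R^-\bar x^L\|_{0,1}\ge M/4\ \big|\ Y\big]\ge\tfrac12 .
\end{equation}

\emph{Step I.} Fix $Y$. Since $H=L_2$, (G3) shows that the points $b_k$ are dense. So every open interval contains the support of $\Lambda_k$ for infinitely many $k$. Choose $k_1<\dots<k_M$ with $\tau_{k_1}<\frac12$ and $\supp\Lambda_{k_{i+1}}\subset\{\Lambda_{k_i}>\frac12\}$. At $u=b_{k_M}$ we then have $\Lambda_{k_i}(u)\ge\frac12$ for all $i$.

Choose $\rho\in(0,\frac14)$ with $|\tau_{k_i}-\tau_k|>2\rho$ for all $i$ and all $k\ne k_i$. For $t\in J=[\frac34,\frac34+\rho]$ write
\[
(R^-\bar x^L)_t(u)=U_t+V_t,
\]
where $U_t$ contains the terms $k_1,\dots,k_M$. If $L>2/\rho$, then as $t$ ranges over $J$, each of these terms involves a set of variables $f_l$ that no other term involves. Thus $(U_t)_{t\in J}$ and $(V_t)_{t\in J}$ are independent, and each $V_t$ is symmetric.

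\emph{Step II.} For $t\in J\cap\frac2L\mathbb Z$, consider the event that $\delta_{k_i}\bar f_l\ge\frac12$ for all $i\le M$ and both $l=\lfloor L(t-\tau_{k_i})\rfloor$ and $l=\lfloor L(t-\tau_{k_i})\rfloor+1$. Its probability is positive and does not depend on $L$ or $t$. These events are independent for different $t$, and each implies $U_t\ge M/4$. So, with probability tending to one, there is a first such grid time $t^*$ with $U_{t^*}\ge M/4$. Given $U$, we have $V_{t^*}\ge0$ with probability at least $\frac12$. This proves~\eqref{big}.

\emph{Step III.} By Fatou's lemma there are $L_n$ with $\PP[\|R^-\bar x^{L_n}\|_{0,1}\ge n^2]\ge\frac13$. Let $\{\zeta^n\}$ be a direction in $\bF_{1/2}$, independent of $Y$ and the $f_l$. By Remark~\ref{rem:dir}(ii), $\xi^n=\zeta^n+\bar x^{L_n}/n$ is a direction in $\bF_0$. By part (i), $R^-\zeta^n\to0$ in probability. Hence $\liminf_n\PP[\|R^n\|_{0,1}\ge n/2]\ge\frac13$, and by (V) no value exists.
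\end{proof}

\section{Conditioning in coordinates}\label{sec:coord}

\subsection{Directions with dominated moments}

\begin{proof}[Proof of Theorem~\ref{thm:coord}(i)]
The inequality in (B3) extends to every $L_2(\gamma)$-limit of continuous linear functionals. Indeed, a subsequence converges $\gamma$-almost surely, hence almost surely under $\law(\xi^n)$, and Fatou's lemma applies.

We work conditionally on $Y$. Fix $j$ and $T$, and put
\[
V^K_t(\xi)=\sum_{k>K}(e_k,h_j)\,\xi_{(t-\tau_k)^+}(e_k),\qquad \eps_K^2=\sum_{k>K}(e_k,h_j)^2 .
\]
Under $\gamma$ the processes $\xi(e_k)$ are independent Brownian motions, so $V^K_t-V^K_s$ has variance at most $\eps_K^2|t-s|$. By (B3),
\[
\EE|V^K_t(\xi^n)-V^K_s(\xi^n)|^q\le C\eps_K^q|t-s|^{q/2}.
\]
Since $q>2$ and $V_0^K=0$, the moment form of Kolmogorov's criterion gives the first of the bounds
\[
\EE\sup_{t\le T}|V^K_t(\xi^n)|^q\le C'\eps_K^q,\qquad \EE\sup_{t\le T}|\xi^n_t(f)|^q\le C'\|f\|^q\quad(f\in H^0).
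\]
The second follows in the same way, and $C'$ depends only on $C$, $q$ and $T$.

By (B2), $\xi^n(f)\to0$ in probability in $C[0,T]$ when $f$ is a finite combination of the $h_l$. The second bound extends this to all $f\in H^0$. So each of the first $K$ terms of $R^n(h_j)$ tends to zero. By the first bound, the remaining terms are small uniformly in $n$ when $K$ is large. Thus $R^n(h_j)\to0$ in probability given $Y$, and hence unconditionally. Apply (V).
\end{proof}

\subsection{The criterion for all directions}

Let $\mathcal A$ be the set of atoms of $\mu$, and let $\mathcal B=\{b_k:k\ge1\}$. By (G3), $\spann\{e_k:k\ge0\}$ is the space of step functions with jumps in $\mathcal B$.

\begin{lemma}\label{spans}
The equality $\spann\{e_k:k\ge0\}=\spann\{h_j:j\ge0\}$ holds almost surely if and only if $g$ is a pure jump function and $\spann\{h_j:j\ge0\}=\mathcal S_g$.
\end{lemma}

\begin{proof}
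By (G1), the size of the jump of $Y_t$ at a given point is continuous in $t$, so $\mathcal A\subset\mathcal B$. If $\mu$ is purely atomic, then $\EE\mu_t(\mathcal A^c)=0$ for all rational $t$. Hence $\mathcal B=\mathcal A$ and $\spann\{e_k\}=\mathcal S_g$ almost surely.

Conversely, suppose the two spans agree almost surely. Then $\mathcal B$ is almost surely a fixed countable set $\mathcal B_0$, and $\mu(\mathcal B_0^c)=\EE\mu_1(\mathcal B_0^c)=0$. So $\mu$ is purely atomic, and the first part identifies the span.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coord}(ii)]
If the spans agree almost surely, then
\[
R^n_t(h_j)=\sum_{k,l\ge1}(e_k,h_j)(e_k,h_l)\,\xi^n_l\big((t-\tau_k)^+\big)
\]
is a finite sum whose index set depends only on $Y$. It tends to zero by (B2), and (V) applies.

Suppose now that the spans differ with positive probability. For $j\ge1$ put
\[
\mathcal L_j=\{l\ge1:\ (e_k,h_j)(e_k,h_l)\ne0\text{ for some }k\ge1\}.
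\]
If all the sets $\mathcal L_j$ are finite, the spans agree. Indeed, the $e_k$ that are not orthogonal to $h_j$ then lie in the finite-dimensional space $\spann\{h_l:l\in\mathcal L_j\}$. There are thus finitely many of them, so $h_j\in\spann\{e_k\}$. Also, each $e_k$ is non-orthogonal to some $h_j$, so $e_k\in\spann\{h_l\}$. We can therefore fix $j$ and $T$ such that the event $\Omega_0=\{|\mathcal L_j|=\infty,\ \tau_1<T\}$ has positive probability.

Let $\vartheta_l$ be independent standard normal variables, independent of $Y$. Put
\[
v^n=\sum_{l>n}2^{-l}\vartheta_lh_l,\qquad z^n_t=M_n(t\wedge T)v^n,
\]
with constants $M_n>0$ to be chosen. For $t\le T$,
\[
R(Y,z^n)_t(h_j)=M_n\sum_{k\ge1}(e_k,h_j)(e_k,v^n)(t-\tau_k)^+ .
\]
The coefficients are absolutely summable, and the $k$-th one gives the jump of the slope at $\tau_k$. On $\Omega_0$ there are $k$ and $l>n$ with $(e_k,h_j)(e_k,h_l)\ne0$. For this $k$, the variable $(e_k,v^n)$ is non-degenerate Gaussian given $Y$. So the displayed function is almost surely not identically zero on $\Omega_0$. Choose $M_n$ so large that
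\[
\PP\Big[\sup_{t\le T}|R(Y,z^n)_t(h_j)|\ge n\Big]\ge\tfrac12\PP[\Omega_0].
\]
The first $n$ coordinates of $z^n$ vanish, so $z^n\to0$ in $\bF$. Let $\{\zeta^n\}$ be an independent Ornstein--Uhlenbeck direction as in Remark~\ref{rem:OU}. Then $\{\zeta^n+z^n\}$ is a centred Gaussian direction. Since $R(Y,\zeta^n)\to0$ by part (i), the sequence $\{R^n\}$ is not tight.
\end{proof}

\subsection{Other values for continuous profiles}

In this subsection $g$ is continuous. For $\eta\in H^0$ put
\[
\mathcal N(\eta)=\EE\Big[1\wedge\int_0^\infty\|P_s\eta\|\,ds\Big].
\]
This functional is subadditive, and $\mathcal N(c\eta)\le\max(1,|c|)\mathcal N(\eta)$.

We need an elementary bound. Let $M$ and $L$ be continuous martingales with $|M|\le L$ and $L_0\le c$. Stopping when $L$ reaches the level $K=(cx)^{1/3}$ gives
\begin{equation}\label{qv}
\PP[\langle M\rangle_\infty>x]\le c/K+K^2/x=2(c^2/x)^{1/3}.
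\end{equation}

\begin{lemma}\label{invisible}
For every non-zero $h\in H^0$ there are $\eta^m\in H^0$ with $(\eta^m,h)=1$ and $\mathcal N(\eta^m)\to0$.
\end{lemma}

\begin{proof}
Since $h$ is not constant, there is $\phi\in C_c^\infty(0,1)$ with $(\phi',h)\ne0$. Put $C=\mu(|\phi|)/|(\phi',h)|$ and fix $\eps>0$. As $\mu$ has no atoms, a fine smooth partition of unity gives a finite decomposition $\phi=\sum_i\phi_i$ with the following properties. First, $\sum_i|\phi_i|=|\phi|$. Second, for each $i$ there is $\Theta_i\in C_c^\infty(0,1)$ with $\Theta_i\ge0$, $\Theta_i=1$ on $\supp\phi_i$ and $\mu(\Theta_i)\le\eps$.

By the choice of $C$, some $i$ satisfies $(\phi_i',h)\ne0$ and $\mu(|\phi_i|)\le C|(\phi_i',h)|$. Put $\psi=\phi_i/(\phi_i',h)$ and $\eta=\pr_g\psi'$. Then $\eta\in H^0$, $(\eta,h)=1$, $P_s\eta=P_s\psi'$ and $\mu(|\psi|)\le C$. By~\eqref{mu}, and by~\eqref{qv} with $M_t=\mu_t(\psi)$ and $L_t=\mu_t(|\psi|)$, the variable $\int_0^\infty\|P_s\eta\|^2ds$ is bounded in probability, uniformly in $\eps$.

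Let $\sigma$ be the Lebesgue measure of $\{s>0:S_s\cap\supp\psi\ne\emptyset\}$. For $s>0$ outside this set, $\psi'$ has mean zero on every step of $Y_s$, so $P_s\eta=0$. For $s$ in this set and $b\in S_s\cap\supp\psi$,
\[
\|P_s\Theta_i'\|\ge(P_s\Theta_i',\I_{[0,b)})=\Theta_i(b)=1 .
\]
Hence $\sigma\le\langle\mu_\cdot(\Theta_i)\rangle_\infty$, and~\eqref{qv} gives $\PP[\sigma>x]\le2(\eps^2/x)^{1/3}$. By the Cauchy--Schwarz inequality,
\[
\int_0^\infty\|P_s\eta\|\,ds\le\Big(\sigma\int_0^\infty\|P_s\eta\|^2ds\Big)^{1/2}\to0
\]
in probability as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coord}(iii)]
We may assume that $g$ is not constant.

\emph{Step I.} Fix $n$ and put $\pi\eta=((\eta,h_j))_{1\le j\le n}$. Let $\mathcal V\subset\R^n$ be the set of limits of $\pi\eta^m$ along sequences with $\mathcal N(\eta^m)\to0$. It is a linear subspace, and we claim that $\mathcal V=\R^n$.

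Otherwise, take a non-zero $a\perp\mathcal V$. Lemma~\ref{invisible} with $h=\sum_ja_jh_j$ gives $\eta^m$ with $a\cdot\pi\eta^m=1$ and $\mathcal N(\eta^m)\to0$. Choose $\tilde\eta^m$ such that $\mathcal N(\tilde\eta^m)\le1/m$ and $\pi\tilde\eta^m$ is within $1/m$ of the projection of $\pi\eta^m$ onto $\mathcal V$. The differences $\chi^m=\eta^m-\tilde\eta^m$ satisfy
\[
\mathcal N(\chi^m)\to0,\qquad \operatorname{dist}(\pi\chi^m,\mathcal V^\perp)\to0,\qquad a\cdot\pi\chi^m\to1 .
\]
In particular, $|\pi\chi^m|$ is bounded below for large $m$. A subsequence of $\pi\chi^m/|\pi\chi^m|$ then converges to a unit vector in $\mathcal V\cap\mathcal V^\perp$, which is impossible.

\emph{Step II.} By Step I there are $\eta^n\in H^0$ with $\mathcal N(\eta^n)\le1/n$ and $|(\eta^n-v,h_j)|\le1/n$ for $j\le n$. Put $z^n_t=(t\wedge n)(\eta^n-v)$. Then $z^n\to0$ in $\bF$. For $t\le n$, (G3) gives
\[
R(Y,z^n)_t=\int_0^t(\mathrm{Id}-P_s)(\eta^n-v)\,ds=z^n_t+\int_0^tP_sv\,ds-\int_0^tP_s\eta^n\,ds .
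\]
In each coordinate this converges in probability to $\int_0^tP_sv\,ds$, locally uniformly in $t$. Adding an Ornstein--Uhlenbeck direction to $z^n$, as in the proof of part (ii), gives a direction with the stated value.

Finally, $t^{-1}(Y^v_t-Y_t)\to v$ almost surely as $t\to0$. So different $v$ give mutually singular laws.
\end{proof}

\section{Recovering the MMAF from the Wiener process}\label{sec:generic}

In this section all flows start at strictly increasing functions. Thus $\bH_0$ is the space of continuous paths in $\{f\in C[0,1]:f(0)=0\}$, and we fix a metric $d\le1$ on it. A \emph{solution} is a pair $(Y,W)$ as in Theorem~\ref{generic}.

If $b\in S_t\cup\{0,1\}$, then $\Lambda_k(b)=0$ whenever $\tau_k\le t$. By Proposition~\ref{KMprop} and~\eqref{Wsheet}, every solution therefore satisfies, almost surely,
\begin{equation}\label{touch}
\bar Y_t(b)=\bar W_t(b)\qquad\text{for all }t>0\text{ and }b\in S_t\cup\{0,1\}.
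\end{equation}

Let $f$ be a non-decreasing step function, and let $B\in\bH_0$ with $B_0=0$. There is exactly one $x\in\bH_0$ with the following properties.
\begin{itemize}
\item[(C1)] $x_0=\bar f$, and every $x_t$ is convex.
\item[(C2)] If $x_s$ is affine on an interval, then so is $x_t$ for all $t\ge s$.
\item[(C3)] $x_t=\bar f+B_t$ at $0$, at $1$ and at every kink of $x_t$.
\end{itemize}
To construct it, interpolate $\bar f+B_t$ linearly between $0$, $1$ and the jump points of $f$, and delete each point for good when its kink vanishes. This is the finite particle system of~\cite[Appendix B.3]{KM}, and it depends measurably on $B$. For uniqueness, (C2) and continuity show that the finite set of kinks is constant on some interval $[s,s+\eps)$ after each time $s$. On that interval, (C3) determines $x$. We write $x=\Phi_f(B)$.

\begin{lemma}\label{stable}
Let $(Y^n,W^n)$ be solutions starting at $g^n$, where $g^n\to f$ in $L_2$ and $f$ is a step function. Then $\EE\,d\big(\bar Y^n,\Phi_f(\bar W^n-\bar g^n)\big)\to0$.
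\end{lemma}

\begin{proof}
The Brownian sheet $B^n=\bar W^n-\bar g^n$ has a law that does not depend on $n$. By~\eqref{kolm}, the triples $(\bar Y^n,B^n,\Phi_f(B^n))$ are tight in $\bH_0^3$. Any limit point has the form $(x,B,\Phi_f(B))$, and by Skorokhod's theorem we may assume that the convergence is almost sure. It suffices to check (C1)--(C3) for $x$. Property (C1) is clear.

For rational $u_1<u_2<u_3$, the second divided difference of $\bar Y^n_t$ at these points is a non-negative martingale. Its second moments are bounded in $n$. The second divided difference of $x_t$ is therefore a non-negative continuous martingale, and it stays at zero once it gets there. A convex function is affine on $[u_1,u_3]$ exactly when this difference vanishes. This proves (C2).

Let $u$ be a kink of $x_t$, with $t>0$. For large $n$, any given neighbourhood of $u$ contains a kink of $\bar Y^n_t$, since otherwise $x_t$ would be affine there. Passing to the limit in~\eqref{touch} gives (C3).
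\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
By Lemma~\ref{stable}, for every step function $f\in L_q^\uparrow$ and every $m$ there is an open neighbourhood $O(f,m)$ of $f$ in $L_q^\uparrow$ with the following property. Every solution starting at a strictly increasing $g\in O(f,m)$ satisfies
\begin{equation}\label{near}
\EE\,d\big(\bar Y,\Phi_f(\bar W-\bar g)\big)\le2^{-m}.
\end{equation}
The set $O_m=\bigcup_fO(f,m)$ is open, and it is dense because step functions are dense.

The functions that are continuous and strictly increasing on $(0,1)$ form a dense subset $\mathcal G_0$ of $L_q^\uparrow$. It is a $G_\delta$ set. Indeed, for rational $0<a<c<1$ and $m\ge1$, the conditions ``$g$ is constant on $(a,c)$'' and ``$g$ has a jump of size at least $1/m$ in $[a,c]$'' both define closed sets. Since $L_q^\uparrow$ is complete, Baire's theorem shows that $\mathcal G=\mathcal G_0\cap\bigcap_mO_m$ is a dense $G_\delta$ set.

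Let $g\in\mathcal G$, and choose $f_m$ with $g\in O(f_m,m)$. This choice does not depend on the solution. By~\eqref{near}, every solution starting at $g$ satisfies
\[
\bar Y=\lim_{m\to\infty}\Phi_{f_m}(\bar W-\bar g)\quad\text{almost surely.}
\]
This limit defines $\Gamma_g$. Every MMAF is the first component of a solution, and the law of $W$ is fixed, so the law of $Y$ is unique.
\end{proof}

\end{document}
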